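\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{problem}{Open Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\mim}{mim}
\DeclareMathOperator{\him}{him}
\DeclareMathOperator{\mimsup}{mimsup}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\homo}[1]{\textsc{Hom}(\ensuremath{#1})}

\title{Making Mimsup Algorithmic: Subpolynomial Bases for the\\
Graph Homomorphism Problem Parameterized by Cutwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph homomorphism problem \homo{H} asks whether the vertices of an input
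graph $G$ can be mapped to those of a graph $H$ so that edges go to edges. We
consider $n$-vertex instances that come with a vertex ordering of cutwidth $k$.
Standard dynamic programming takes time $h^k n^{\Oh(1)}$, where $h=|V(H)|$.
Groenland, Mannens, Nederlof, Piecyk, and Rz\k{a}\.zewski conjectured that for
almost all $H$ the optimal base is the asymptotic rank parameter
$m=\mimsup(H)$. Their algorithm in terms of this parameter runs in time
$2^{\Oh(mk\log k)}(nh)^{\Oh(1)}$, which for fixed $H$ is slower than the
standard one.

We give deterministic algorithms with the following running times:
\begin{itemize}
\item $2^{\Oh(k\sqrt{\log m\cdot\log h})}\,n^{\Oh(1)}$ for every fixed $H$,
\item $2^{\Oh(mk\sqrt{\log k})}\,(nh)^{\Oh(1)}$ when $H$ is part of the input, and
\item $m^{\Oh(k)}n^{\Oh(1)}$ for every fixed $H$, if $G$ has bounded degree or
excludes a fixed minor.
\end{itemize}
The constants in front of $k$ do not depend on $H$. The first result determines
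when the standard algorithm is far from optimal. For projective cores, and
assuming that CNF-SAT with unbounded clause width needs exponential time, the
base can be lowered to $h^{o(1)}$ if and only if $\mimsup(H)=h^{o(1)}$. The
exact conjecture remains open.

The known obstacle was that small representative sets exist but nobody knows how
to find them quickly. Our algorithms avoid this task. They keep tables for all
parts of the graph at once, and prune each table only against the entries still
present in the nearby tables.
\end{abstract}

\section{Introduction}

For many \textsf{NP}-hard problems, the best known algorithm on graphs of small
width is a dynamic program with exponentially large tables. The fine-grained
study of such problems asks for the best base of this exponential. Often the
answer is governed by a matrix that records which partial solutions on the two
sides of a cut fit together. If this matrix has low rank, then most entries of a
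table can be discarded, and linear algebra finds the ones to
keep~\cite{BCKN,FLPS}. Much less is understood when the tables are redundant for
a purely combinatorial reason.

Graph homomorphisms are a natural place to study this question. A
\emph{homomorphism} from $G$ to $H$ is a map $\varphi\colon V(G)\to V(H)$ that
sends every edge of $G$ to an edge of $H$. The problem \homo{H} asks whether a
given graph $G$ has such a map. For $H=K_q$ this is $q$-\textsc{Coloring}, and
the problem is \textsf{NP}-hard for every non-bipartite loopless graph
$H$~\cite{HN90}. From now on $H$ is such a graph, $A$ is its adjacency matrix,
and $h=|V(H)|$.

For the parameter treewidth, the Strong Exponential Time Hypothesis (SETH)
implies that the trivial base $h$ is optimal for cliques~\cite{LMS} and for
almost all graphs $H$~\cite{OR}. Cutwidth behaves differently. An ordering of
$V(G)$ has \emph{width} at most $k$ if at most $k$ edges leave each of its
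prefixes. Given such an ordering, Jansen and Nederlof~\cite{JN} solve
$q$-\textsc{Coloring} in randomized time $2^kn^{\Oh(1)}$, whatever the value of
$q$. Piecyk and Rz\k{a}\.zewski~\cite{PR} showed that, under the Exponential
Time Hypothesis (ETH), no single base works for all $H$. Let $c_H$ be the
infimum of all $c\ge1$ such that \homo{H} can be solved deterministically in
time $c^kn^{\Oh(1)}$ on $n$-vertex graphs given with an ordering of width $k$.
Clearly $c_H\le h$.

Groenland, Mannens, Nederlof, Piecyk, and Rz\k{a}\.zewski~\cite{GMNPR} proposed
a value for the optimal base. Let $\mim(M)$ be the order of a largest
permutation submatrix of a $0/1$-matrix $M$, and put
\[
m=\mimsup(H)=\lim_{d\to\infty}\mim(A^{\otimes d})^{1/d}.
\]
They proved that the SETH implies $c_H\ge m$ whenever $H$ is a \emph{projective
core}, which almost every graph is~\cite{HN92,LN}. They also proved that every
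table of the natural dynamic program has a \emph{representative subset} of size
at most $m^k$, that is, a subset that can replace it without losing solutions.
That proof is existential, and it leaves the following question.

\begin{problem}[\cite{GMNPR}]\label{prob}
Can \homo{H} be solved in time $\mimsup(H)^k\,n^{\Oh(1)}$?
\end{problem}

Two algorithms in~\cite{GMNPR} go in this direction. The first runs in time
$r^{\Oh(k)}n^{\Oh(1)}$, given a matrix of rank $r$ with the same support as $A$.
It is open whether the least such $r$ is bounded by any function of $m$. The
second runs in time $k^{2mk}(nh)^{\Oh(1)}$, so it gives no bound on $c_H$. To
our knowledge, it was consistent with all previous results that
$c_H=h^{\Omega(1)}$ for a family of graphs with bounded $\mimsup$.

\subsection*{Our contribution.}

We show that a small value of $\mimsup(H)$ always yields a fast algorithm, with
no algebraic assumption on $H$. Our main result bounds $\log c_H$ by a constant
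times the geometric mean of the conjectured value $\log m$ and the trivial bound
$\log h$.

\begin{theorem}\label{thm:main}
For every fixed $H$ and every fixed integer $p\ge1$, the problem \homo{H} can be
solved in time $(m^p h^{1/p})^{4k}\,n^{\Oh(1)}$ and space $m^{4k}n^{\Oh(1)}$. In
particular,
\[
c_H\le 2^{12\sqrt{\log m\cdot\log h}} .
\]
\end{theorem}

Thus the base is $2^{\Oh(\sqrt{\log h})}$ on every class of bounded $\mimsup$.
When $H$ is part of the input, the same method improves the exponent $k\log k$
of~\cite{GMNPR} to $k\sqrt{\log k}$. Let $\ell=\him(H)$ be the order of a
largest triangular submatrix of $A$ with ones on the diagonal. We always have
$\ell\le m$.

\begin{theorem}\label{thm:fpt}
Given $H$, and $G$ with an ordering of width $k\ge2$, one can decide whether $G$
has a homomorphism to $H$ in time
\[
2^{\Oh(k\sqrt{\ell\log m\log k}\,+\,\ell\sqrt k\log k)}(nh)^{\Oh(1)}
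\;\le\; 2^{\Oh(mk\sqrt{\log k})}(nh)^{\Oh(1)} .
\]
The algorithm is not given $m$ or $\ell$.
\end{theorem}

On two broad classes of instances we reach the bound of
Open Problem~\ref{prob}, up to a factor in the exponent that does not depend on
$H$.

\begin{theorem}\label{thm:sparse}
Fix $H$ and positive integers $\Delta$ and $d$. Then \homo{H} can be solved
\begin{enumerate}[(1.)]
\item in time $m^{12k\sqrt\Delta}\,n^{\Oh(1)}$ on graphs of maximum degree at
most $\Delta$, and
\item in time $m^{(12d+6)k}\,n^{\Oh(1)}$ on graphs all of whose minors are
$d$-degenerate.
\end{enumerate}
\end{theorem}

One may take $d=5$ for planar graphs, and $d=\Oh(t\sqrt{\log t})$ for
$K_t$-minor-free graphs~\cite{Kos,Tho}.

\paragraph{When is the trivial base far from optimal?}
The lower bounds of~\cite{GMNPR} assume the ETH or the SETH. Subexponential
algorithms for satisfiability with bounded clause width have recently been
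announced; see~\cite{KPSXZ} for an account. They are not known to extend to
unbounded width, so we restate the lower bound in a form that they do not
affect. Let $s$ be the infimum of all $\delta$ such that CNF-SAT, on formulas
$F$ with $N$ variables and clauses of any width, can be solved in time
$2^{\delta N}|F|^{\Oh(1)}$. Adapting the reduction of~\cite{GMNPR} gives the
following.

\begin{theorem}\label{thm:lower}
If $H$ is a projective core, then $c_H\ge m^{s}$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:lower} together settle a coarse form of the
conjecture.

\begin{corollary}\label{cor:dichotomy}
Suppose that $s>0$, and let $H$ range over a sequence of projective cores with
$h\to\infty$. Then $c_H=h^{o(1)}$ if and only if $\mimsup(H)=h^{o(1)}$. The
``if'' direction holds unconditionally and for all graphs $H$.
\end{corollary}

We do not resolve Open Problem~\ref{prob}. On general instances, our bound on
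$c_H$ still depends on $h$.

\paragraph{Pruning against neighbors.}
A representative set has to be correct for every coloring of the other side of
the cut. There are $h^k$ such colorings, and this is why the set is hard to
compute. But we only need correctness for the colorings that the algorithm will
actually use.

We therefore give up the left-to-right order of the dynamic program. We split
the ordering into blocks, keep a small table for \emph{every} block, and
repeatedly merge two consecutive blocks. The new table is tested against all
combinations of entries from the tables of the $\Oh(p)$ closest blocks, and
against all colorings of the far endpoints of the remaining edges. For each test
we keep the first entry that passes it. The entries kept form a triangular
submatrix of a Kronecker power of $A$, so there are at most $m^{2k}$ of them.
Finally, an averaging argument shows that some pair of consecutive blocks always
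has only $\Oh(k/p)$ such remaining edges. The two costs, $m^{\Oh(pk)}$ and
$h^{\Oh(k/p)}$, balance at the geometric mean.

\paragraph{Related techniques.}
The bound on triangular submatrices that we use is from~\cite{GMNPR}. Removing
values that can be replaced by others is a classical idea in constraint
satisfaction~\cite{Fre}. Ganian, Ordyniak, and Szeider~\cite{GOS} also join
tables along a decomposition and prune them, but they remove tuples that violate
a constraint, whereas we remove feasible ones. Our averaging lemma is a
multigraph relative of the fact that cutwidth is at least quadratic in
degeneracy~\cite{Klo}. The list reduction used for Theorem~\ref{thm:fpt} is the
neighborhood chasing argument of~\cite{GMNPR} applied to a single vertex, and it
is close to Guillemot's kernel for semi-ladder-free \textsc{Set
Cover}~\cite{Gui}.

\paragraph{Organization.}
Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:merge} introduces
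the merge operation. We prove Theorems~\ref{thm:main} and~\ref{thm:fpt} in
Section~\ref{sec:general}, Theorem~\ref{thm:sparse} in Section~\ref{sec:sparse},
and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:conc}
discusses what remains open.

\section{Preliminaries}\label{sec:prel}

Graphs are simple, logarithms are binary, and $[t]=\{1,\dots,t\}$. The vertices
of $H$ are called \emph{colors}, and $N(x)$ is the neighborhood of a color $x$.

\paragraph{Homomorphisms.}
Our algorithms solve the more general list version of the problem. An instance
is a pair $(G,L)$, where $L(v)\subseteq V(H)$ for each $v\in V(G)$. A \emph{list
homomorphism} is a homomorphism $\varphi$ with $\varphi(v)\in L(v)$ for all $v$.
We write $(G,L)\to H$ if one exists. Taking $L(v)=V(H)$ for all $v$ gives
\homo{H}.

\paragraph{Cutwidth.}
The graph $G$ has $n$ vertices and comes with an ordering of width at most $k$,
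where $1\le k\le n^2$. For $P\subseteq V(G)$, let $\partial P$ be the set of
edges with exactly one endpoint in $P$. We call this endpoint \emph{inner} and
the other one \emph{outer}. A \emph{block} is a nonempty set of consecutive
vertices. Every block $B$ satisfies $|\partial B|\le2k$. In particular, all
degrees in $G$ are at most $2k$.

\paragraph{Half-induced matchings and mimsup.}
A \emph{half-induced matching} of size $t$ in a $0/1$-matrix $M$ consists of
rows $a_1,\dots,a_t$ and columns $c_1,\dots,c_t$ such that
\[
M[a_i,c_i]=1\ \text{ for all } i,
\qquad
M[a_j,c_i]=0\ \text{ for all } j<i .
\]
The largest such $t$ is denoted by $\him(M)$, and $\ell=\him(A)$.

For a finite set $S$, we call $a,c\in V(H)^S$ \emph{compatible} if
$a(e)c(e)\in E(H)$ for all $e\in S$. The matrix of this relation is the
Kronecker power $A^{\otimes|S|}$. Since $\mim$ is supermultiplicative, Fekete's
lemma shows that the limit defining $m$ exists and that
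$\mim(A^{\otimes d})\le m^d$ for all $d$. The only other property of $m$ that
our algorithms use is the following one. We include a short proof.

\begin{lemma}[\cite{GMNPR}]\label{lem:him}
For every integer $d\ge0$ we have $\him(A^{\otimes d})\le m^d$.
\end{lemma}

\begin{proof}
Let $a_1,\dots,a_t$ and $c_1,\dots,c_t$ be a half-induced matching in
$A^{\otimes d}$, and let $q\ge1$. For $w\in[t]^q$, consider the row
$a_w=(a_{w_1},\dots,a_{w_q})$ and the column $c_w=(c_{w_1},\dots,c_{w_q})$ of
$A^{\otimes dq}$. If $a_w$ and $c_{w'}$ are compatible, then $w_j\ge w'_j$ for
all $j$. If moreover $w$ and $w'$ have the same sum, then $w=w'$. Hence the
words with any one sum give a permutation submatrix. There are at most $qt$
possible sums, so $t^q/(qt)\le m^{dq}$. Take $q$-th roots and let $q\to\infty$.
\end{proof}

The endpoints of any edge of $H$ give a $2\times2$ permutation submatrix of $A$.
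Therefore $2\le\ell\le m\le h$.

\section{Solving the problem by merging and pruning}\label{sec:merge}

Throughout this section, $(G,L)$ is an instance and $D\ge2$ is an upper bound on
the sizes of its lists.

\subsection{States}

Let $P\subseteq V(G)$, and let $\varphi$ be a list homomorphism from $G[P]$ to
$H$. The \emph{trace} of $\varphi$ is the element of $V(H)^{\partial P}$ that
assigns to each edge the color of its inner endpoint.

A \emph{state} consists of a partition of $V(G)$ into \emph{parts} and, for each
part $P$, a \emph{table} $\cT_P$. The table is a set of traces of list
homomorphisms from $G[P]$ to $H$. A \emph{solution} of the state is a choice of
one entry $a_P\in\cT_P$ for each part $P$, such that
\begin{equation}\label{eq:sol}
a_P(e)\,a_Q(e)\in E(H)
\quad\text{for every edge $e$ joining two different parts $P$ and $Q$.}
\end{equation}
If a state has a solution, then the underlying homomorphisms can be glued
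together, so $(G,L)\to H$. We call a state \emph{valid} if the converse holds
too: it has a solution whenever $(G,L)\to H$.

In the \emph{initial state}, the parts are the single vertices and the tables
contain all traces. This state is valid, and $|\cT_{\{v\}}|\le|L(v)|$.

All our algorithms start from the initial state and keep the state valid. They
reject as soon as some table is empty. They accept if all tables are nonempty
and no edge joins two different parts. Both answers are correct by the
definition of validity.

\subsection{The merge operation}

Let $\cM$ and $\cN$ be disjoint families of parts, with $\cM\neq\emptyset$, and
let $C=\bigcup\cM$. An edge of $\partial C$ is \emph{near} if its outer endpoint
lies in a part of $\cN$, and \emph{far} otherwise. The operation
$\textsc{Merge}(\cM,\cN)$ replaces the parts of $\cM$ by the single part $C$. It
leaves all other tables unchanged, and computes $\cT_C$ as follows.

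\begin{enumerate}
\item Go through all choices of one entry from each table of $\cM$ that
satisfy~\eqref{eq:sol} on the edges inside $C$. Each choice gives a trace on
$\partial C$, called a \emph{candidate}. Store the candidates in a sequence, in
any order.
\item Go through all ways of choosing one entry from each table of $\cN$ and,
for each far edge, one color from the list of its outer endpoint. Each choice
gives an element of $V(H)^{\partial C}$, called a \emph{context}: a near edge
gets its color from the chosen entry, and a far edge gets the chosen color. For
each context, mark the first candidate compatible with it, if there is one.
\item Let $\cT_C$ be the set of marked candidates.
\end{enumerate}

\begin{lemma}\label{lem:merge}
Apply $\textsc{Merge}(\cM,\cN)$ to a valid state with nonempty tables, and let
$f$ be the number of far edges. Then
\begin{enumerate}[(1.)]
\item the new state is valid,
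\item $|\cT_C|\le\min(m,D)^{|\partial C|}$, and
\item the operation takes time
$D^f\cdot\prod_{P\in\cM\cup\cN}|\cT_P|\cdot(nh)^{\Oh(1)}$ and additional space
$\prod_{P\in\cM}|\cT_P|\cdot(nh)^{\Oh(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1.) Every candidate is the trace of a list homomorphism from $G[C]$, so the
result is a state. Suppose that the old state has a solution $(a_P)_P$. Its
entries on the parts of $\cM$ give a candidate $a$. For $e\in\partial C$, put
$c(e)=a_Q(e)$, where $Q$ is the part containing the outer endpoint of $e$. On
near edges, $c$ is read from entries of the tables of $\cN$. On far edges it
uses colors from the lists, because table entries are traces of list
homomorphisms. Hence $c$ is a context.

By~\eqref{eq:sol}, the candidate $a$ is compatible with $c$. So some candidate
$a'$ compatible with $c$ is marked. Choosing $a'$ for $C$ and keeping the
entries of all other parts gives a solution of the new state.

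(2.) Let $a_1,\dots,a_t$ be the marked candidates, in the order of the sequence,
and let $c_i$ be a context that marked $a_i$. Then $c_i$ is compatible with
$a_i$ and with no earlier candidate. So these rows and columns form a
half-induced matching in $A^{\otimes|\partial C|}$, and
$t\le m^{|\partial C|}$ by Lemma~\ref{lem:him}. Moreover, there are at most
$D^{|\partial C|}$ different traces on $\partial C$.

(3.) There are at most $\prod_{P\in\cM}|\cT_P|$ candidates and at most
$D^f\prod_{P\in\cN}|\cT_P|$ contexts. We generate the contexts one at a time,
and scan the candidates for each of them.
\end{proof}

Note that $\cT_C$ need not be a representative subset of the candidates in the
sense of~\cite{GMNPR}. It may fail on colorings that are not contexts.

\section{Upper bounds for general instances}\label{sec:general}

\subsection{Finding a cheap merge}

The next lemma says that, however far the merging has progressed, some pair of
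consecutive blocks sends almost all of its edges to a few other blocks.

\begin{lemma}\label{lem:avg}
Let $B_1,\dots,B_r$, with $r\ge2$, be a partition of $V(G)$ into blocks, listed
from left to right, and let $p\ge1$ be an integer. There is $i\in[r-1]$ such
that at most $4k/p$ edges join $B_i\cup B_{i+1}$ to blocks $B_j$ with
$j\le i-p$ or $j>i+p$.
\end{lemma}

\begin{proof}
Define the \emph{span} of an edge between $B_j$ and $B_{j'}$ to be $|j-j'|$.
This is the number of cuts between consecutive blocks that the edge crosses.
Each of these $r-1$ cuts is crossed by at most $k$ edges, so the spans sum to at
most $k(r-1)$. Hence at most $k(r-1)/p$ edges have span at least $p$.

Every edge counted in the statement has span at least $p$. Every edge is counted
for at most four values of $i$, because each endpoint lies in at most two of the
sets $B_i\cup B_{i+1}$. So the average count over $i\in[r-1]$ is at most $4k/p$.
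\end{proof}

\begin{theorem}\label{thm:lists}
There is an algorithm that, given $H$, an instance $(G,L)$ with an ordering of
width $k$, and an integer $p\ge1$, decides whether $(G,L)\to H$. If all lists
have size at most $D\ge2$ and $\mu=\min(m,D)$, then it runs in time
\[
\mu^{4kp}\cdot D^{4k/p+2p}\cdot(nh)^{\Oh(1)}
\]
and in space $m^{4k}(nh)^{\Oh(1)}$.
\end{theorem}

\begin{proof}
We maintain a valid state whose parts are blocks $B_1,\dots,B_r$, beginning with
the initial state. While $r\ge2$, we find an index $i$ as in Lemma~\ref{lem:avg}
by trying all of them. We then call $\textsc{Merge}(\cM,\cN)$ with
\[
\cM=\{B_i,B_{i+1}\},\qquad
\cN=\{B_j : j\in[r],\ i-p<j\le i+p\}\setminus\cM .
\]
The new part is again a block. After at most $n-1$ merges we have the answer.

Initial tables have at most $D$ entries. By Lemma~\ref{lem:merge}~(2.), all later
tables have at most $\mu^{2k}$ entries. So every table has at most $D\mu^{2k}$
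entries. In each merge we have $|\cM\cup\cN|\le2p$, and there are at most $4k/p$
far edges. By Lemma~\ref{lem:merge}~(3.), the merge takes time
$D^{4k/p}(D\mu^{2k})^{2p}(nh)^{\Oh(1)}$. The space bound follows in the same
way, since $|\cM|=2$ and the lists have size at most $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:lists} with $D=h$, and note that $h^{2p}$ is a constant.
For the bound on $c_H$, let $x=\sqrt{\log h/\log m}\ge1$ and $p=\lceil x\rceil$.
Then $x\le p\le2x$, so
\[
4p\log m+\frac4p\log h\le12\sqrt{\log m\cdot\log h}.\qedhere
\]
\end{proof}

\subsection{Shrinking the lists}

To make the exponential factor independent of $h$, we first reduce the lists.

\begin{lemma}\label{lem:kernel}
Given $H$ and $(G,L)$, one can delete colors from the lists in time
$(nh)^{\Oh(1)}$, without changing the answer, so that
$|L(v)|\le(\deg v+1)^{\ell-1}$ for every vertex $v$.
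\end{lemma}

\begin{proof}
For an isolated vertex of $G$, we keep at most one color. Let $v$ have degree
$d\ge1$. We first delete from $L(v)$ all colors that have no neighbor in $H$.

Call $x\in X\subseteq L(v)$ \emph{redundant in $X$} if for all
$y_1,\dots,y_d\in N(x)$ some color of $X\setminus\{x\}$ is adjacent to all of
$y_1,\dots,y_d$. Such a color can be deleted from $L(v)$, since any list
homomorphism that maps $v$ to $x$ can be repaired by recoloring $v$.

If $L(v)\ne\emptyset$, we search for a redundant color, starting with
$X_1=L(v)$. In step $i$, pick any $x_i\in X_i$, and pick $c_i\in N(x_i)$ so that
$X_{i+1}=X_i\setminus N(c_i)$ is as large as possible. There are three cases.
\begin{itemize}
\item If $|X_i|=1$, the search fails.
\item If $d\,|X_{i+1}|<|X_i|-1$, then $x_i$ is redundant in $X_i$. Indeed, each
neighbor of $x_i$ is non-adjacent to at most $|X_{i+1}|$ colors of $X_i$, so $d$
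neighbors cannot rule out all of $X_i\setminus\{x_i\}$. We delete $x_i$ and
start a new search.
\item Otherwise $X_{i+1}$ is nonempty, it does not contain $x_i$, and
$|X_i|\le d|X_{i+1}|+1\le(d+1)|X_{i+1}|$. We go on to step $i+1$.
\end{itemize}

Suppose that a search fails in step $t$. For $i<j\le t$ we have
$x_j\in X_{i+1}$, so $x_j$ is not adjacent to $c_i$. Hence the rows
$x_t,\dots,x_1$ and the columns $c_t,\dots,c_1$ form a half-induced matching in
$A$, and $t\le\ell$. It follows that $|L(v)|=|X_1|\le(d+1)^{\ell-1}$. Each
search has at most $h$ steps, and there are at most $h$ searches for each
vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
After applying Lemma~\ref{lem:kernel}, all lists have size at most
$D=(2k+1)^{\ell-1}$. We run the algorithm of Theorem~\ref{thm:lists} for all
$p\in[k]$ in parallel, and return the first answer.

To bound the time, let $\mu=\min(m,D)$ and $x=\sqrt{\log D/\log\mu}\ge1$, and
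consider $p=\lceil\min(x,\sqrt k)\rceil$. Then
$\min(x,\sqrt k)\le p\le2\min(x,\sqrt k)$. Therefore
\begin{align*}
kp\log\mu&\le2k\sqrt{\log\mu\log D},\\
p\log D&\le2\sqrt k\log D,\\
\tfrac kp\log D&\le k\sqrt{\log\mu\log D}+\sqrt k\log D .
\end{align*}
Substituting $\mu\le m$ and $\log D=\Oh(\ell\log k)$ gives the first bound. The
second follows from $\ell\le m$, $\log m\le m$, and $\log k=\Oh(\sqrt k)$.
\end{proof}

\section{Upper bounds for sparse instances}\label{sec:sparse}

In this section $H$ is fixed. This allows a stronger reduction of the lists of
low-degree vertices.

\begin{lemma}\label{lem:degree}
In polynomial time one can delete colors from the lists, without changing the
answer, so that $|L(v)|\le m^{\deg v}$ for every vertex $v$.
\end{lemma}

\begin{proof}
We may assume that no list is empty. If $\deg v\ge\log h$, the bound already
holds, since $m\ge2$. If $\deg v=0$, we keep one color. For each remaining
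vertex $v$ in turn, apply $\textsc{Merge}(\{\{v\}\},\emptyset)$ to the initial
state of the current instance, and keep only the colors that occur in the new
table of $v$. There are fewer than $\log h$ far edges, so this takes polynomial
time. By Lemma~\ref{lem:merge}, the answer is preserved and at most $m^{\deg v}$
colors remain.
\end{proof}

\subsection{Bounded degree}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}~(1.)]
Apply Lemma~\ref{lem:degree}, and then Theorem~\ref{thm:lists} with $D=m^\Delta$
and $p=\lceil\sqrt\Delta\rceil$. The factor $D^{2p}$ is a constant, and
$4p+4\Delta/p\le12\sqrt\Delta$.
\end{proof}

\subsection{Excluded minors}

For graphs with sparse minors we can avoid far edges altogether. To do so we
keep all parts connected, so that contracting them gives a minor of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}~(2.)]
We maintain a partition of $V(G)$ into blocks $B_1,\dots,B_r$ and a valid state
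with the following properties:
\begin{enumerate}[(a)]
\item the parts are the vertex sets of the components of the graphs $G[B_i]$,
and
\item $|\cT_P|\le m^{|\partial P|}$ for every part $P$.
\end{enumerate}
After Lemma~\ref{lem:degree}, the initial state has these properties, with one
block for each vertex. No edge joins two parts inside the same block, so
\begin{equation}\label{eq:sum}
\sum_{P\subseteq B_i}|\partial P|=|\partial B_i|\le2k .
\end{equation}
If $r=1$, then no edge joins two different parts and we are done. So let
$r\ge2$. We show how to decrease $r$.

Split the blocks into $g=\lfloor r/2\rfloor$ \emph{groups}, each consisting of
two or three consecutive blocks. A \emph{cluster} of a group is the vertex set
of a component of the subgraph induced by the union of its blocks. Every cluster
$K$ is a union of parts, and we give it the weight
\[
w(K)=\sum_{P\subseteq K}|\partial P| .
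\]
By~\eqref{eq:sum}, the clusters of one group have total weight at most $6k$.

Contracting every cluster to a vertex gives a minor of $G$. This minor is
$d$-degenerate, so in polynomial time we can orient it with all out-degrees at
most $d$. Let $\iota(K)$ be the total weight of the in-neighbors of $K$. Then
\[
\sum_K\iota(K)\le d\sum_Kw(K)\le6dkg .
\]
Hence there is a group in which every cluster $K$ has $\iota(K)\le6dk$. Such a
cluster also has at most $d$ out-neighbors, each of weight at most $6k$. So the
clusters adjacent to $K$ have total weight at most $12dk$.

For each cluster $K$ of this group, call $\textsc{Merge}(\cM,\cN)$, where $\cM$
consists of the parts inside $K$ and $\cN$ consists of the parts inside the
clusters adjacent to $K$. Clusters of the same group are pairwise non-adjacent,
so no call changes a table used by another. There are no far edges. By~(b) and
Lemma~\ref{lem:merge}~(3.), each call takes time
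\[
m^{w(K)+12dk}\,n^{\Oh(1)}\le m^{(12d+6)k}\,n^{\Oh(1)} .
\]
Finally, we replace the blocks of the group by their union. Property~(a) holds
by the definition of clusters, and~(b) holds by Lemma~\ref{lem:merge}~(2.). The
number of blocks has decreased, so there are fewer than $n$ such rounds.
\end{proof}

\section{A lower bound from unrestricted satisfiability}\label{sec:lower}

Let $H^r$ be the $r$-th direct power of $H$: its vertex set is $V(H)^r$, and two
tuples are adjacent if they are adjacent in every coordinate. The graph $H$ is a
\emph{projective core} if, for every $r\ge1$, every homomorphism from $H^r$ to
$H$ is a coordinate projection followed by an automorphism of $H$. In such a
graph, $N(x)\subseteq N(y)$ implies $x=y$. Otherwise, sending $x$ to $y$ and
fixing all other vertices would be a non-injective homomorphism from $H$ to $H$.

As in~\cite{GMNPR}, we transmit the values of variables through a permutation
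submatrix of a Kronecker power of $A$. The only change of substance is that each
clause is checked in many small steps, so it may be arbitrarily long.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that \homo{H} can be solved in time $c^kn^{\Oh(1)}$. Fix $b\ge1$, and
let $t=\lfloor\log\mim(A^{\otimes b})\rfloor\ge1$. Choose
$x_\alpha,y_\alpha\in V(H)^b$, for $\alpha\in\{0,1\}^t$, such that $x_\alpha$ is
compatible with $y_{\alpha'}$ exactly when $\alpha=\alpha'$. Fix also an edge
$u_0u_1$ of $H$.

\paragraph{Gadgets.}
Let $R=\{\rho^1,\dots,\rho^r\}$ be a nonempty set of tuples of colors, all of
the same length. The \emph{gadget} for $R$ is a copy of $H^r$, and its $j$-th
\emph{port} is the vertex $(\rho^1_j,\dots,\rho^r_j)$. We write $\bar u$ for the
vertex $(u,\dots,u)$. Every homomorphism from the gadget to $H$ is a projection
followed by some automorphism $\sigma$. It maps each $\bar u$ to $\sigma(u)$,
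and the tuple of ports to $\sigma(\rho^i)$ for some $i$.

We \emph{link} two gadgets by joining $\bar u$ in the first to $\bar v$ in the
second whenever $uv\in E(H)$. If a homomorphism uses the automorphisms $\sigma$
and $\tau$ on two linked gadgets, then
$N(\sigma(v))=\sigma(N(v))\subseteq N(\tau(v))$ for all $v$, so $\sigma=\tau$.
Conversely, any two projections respect the linking edges.

\paragraph{Construction.}
Let $F$ be a formula with $N$ variables and clauses $C_1,\dots,C_M$. After
adding unused variables, split the variables into
$g=\max(2,\lceil N/t\rceil)$ groups of size $t$. For $i\in[M]$ and $j\in[g]$,
let $R_{i,j}$ consist of the tuples
\[
(y_\alpha,\ x_\alpha,\ u_{1-f},\ u_{f'})\in V(H)^{2b+2},
\]
where $\alpha\in\{0,1\}^t$ is an assignment to the $j$-th group and
$f,f'\in\{0,1\}$ are flags such that
\begin{itemize}
\item $f'=1$ if and only if $f=1$ or $\alpha$ makes a literal of $C_i$ true,
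\item $f=0$ if $j=1$, and $f'=1$ if $j=g$.
\end{itemize}
These relations are nonempty, because $g\ge2$.

Take a gadget for each $R_{i,j}$. Arrange the gadgets in the lexicographic order
of $(i,j)$, and link every two consecutive ones. For $i<M$, join the $b$ ports
of gadget $(i,j)$ that hold $x_\alpha$ to the $b$ ports of gadget $(i+1,j)$ that
hold $y_\alpha$, coordinate by coordinate. For $j<g$, join the last port of
gadget $(i,j)$ to the second last port of gadget $(i,j+1)$. Call the resulting
graph $G$.

\paragraph{Correctness.}
A homomorphism from $G$ to $H$ uses the same automorphism on all gadgets, and we
may assume that it is the identity. So $G$ has a homomorphism to $H$ exactly
when one tuple can be chosen from each $R_{i,j}$ so that the edges between ports
are respected. The edges of the first kind say that $\alpha$ depends only on
$j$. The edges of the second kind say that the flag $f'$ of $(i,j)$ equals the
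flag $f$ of $(i,j+1)$. For each $i$, the flag starts at $0$ and ends at $1$,
which is possible exactly when some group satisfies $C_i$. Hence $G$ has a
homomorphism to $H$ if and only if $F$ is satisfiable.

\paragraph{Cutwidth.}
Each gadget has size bounded in terms of $H$ and $b$, so $G$ is built in
polynomial time. List the vertices gadget by gadget. A cut is crossed by at most
$b$ edges of the first kind for each $j$, by at most $b$ more if it splits a
gadget, and by a constant number of other edges. So the width is at most
$bN/t+\Oh(1)$.

We can therefore solve CNF-SAT in time $c^{bN/t}|F|^{\Oh(1)}$, which means that
$s\le(b/t)\log c$. As $b\to\infty$ we have $t/b\to\log m$, and so $c\ge m^s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
By Theorems~\ref{thm:lower} and~\ref{thm:main},
\[
s\cdot\frac{\log m}{\log h}\;\le\;\frac{\log c_H}{\log h}
\;\le\;12\sqrt{\frac{\log m}{\log h}} .
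\]
The second inequality holds for every $H$.
\end{proof}

\section{Conclusion}\label{sec:conc}

The bound of~\cite{GMNPR} on the amount of information in a table can be used
algorithmically without computing representative sets. For fixed $H$, our tables
never have more than $m^{2k}$ entries, apart from the constant-size initial
ones. The whole gap to the conjecture, beyond a constant factor in the exponent,
lies in the time spent on listing contexts.

\paragraph{Where the method stops.}
Consider a state with $p$ blocks in the first half of the ordering and $p$ in
the second. Suppose that consecutive blocks are joined by $\Theta(k)$ edges, and
that every block of the first half is joined to every block of the second by
$k/p^2$ edges. In a merge, each of about $p$ neighbors then contributes either
its table, of size up to $m^{\Theta(k)}$, or the $h^{k/p^2}$ colorings of its
edges. For $p=\sqrt{\log h/\log m}$, both options lead to the running time of
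Theorem~\ref{thm:main}. We do not know how to handle such states faster.

\paragraph{Directions for further research.}
Open Problem~\ref{prob} remains the main goal. We suggest three intermediate
questions.
\begin{itemize}
\item Is $c_H$ bounded by a function of $\mimsup(H)$ alone?
\item Theorem~\ref{thm:sparse} covers bounded degree and excluded minors. Does a
bound $m^{\Oh(k)}n^{\Oh(1)}$ hold for all graphs that exclude a fixed
topological minor?
\item Can pruning against neighboring tables help with other problems for which
small representative sets are known to exist but are costly to compute?
\end{itemize}

\end{document}
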